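# A Quasi-Polynomial Time Constant Approximation for Capacitated Sum of Radii and Diameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Uniform Capacitated Sum of Radii, $n$ points of a metric space are to be partitioned into at most $k$ clusters of at most $U$ points each, with the smallest possible sum of radii. The known constant-factor approximations that respect both $k$ and $U$ take time exponential in $k$. We give a constant-factor approximation that runs in time $2^{\mathrm{polylog}\,n}$, for all $k$ and $U$ and in every metric space. The same holds for Uniform Capacitated Sum of Diameters.

## 1 Introduction

Without capacities, Sum of Radii has polynomial-time constant approximations [CP04, BERW24] and a quasi-polynomial time approximation scheme [GKK+10]. These algorithms rely on the freedom to replace several clusters by one. Capacities take this freedom away.

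**Capacitated clustering.** An instance consists of an $n$-point metric space and integers $k,U$ with $kU\ge n$. A solution partitions the points into at most $k$ clusters of size at most $U$. Uniform CapSoR gives the clusters distinct centers and minimizes the sum of their radii. Uniform CapSoD minimizes the sum of their diameters.

Inamdar and Varadarajan [IV20] gave the first constant approximation, in time $2^{O(k^2)}n^{O(1)}$. Bandyapadhyay, Lochet and Saurabh [BLS23] asked whether a constant is achievable in polynomial time, even with uniform capacities. Their work and that of Jaiswal, Kumar and Yadav [JKY24], Filtser and Gadekar [FG24], and Dai and Li [DL26] lowered the constant and treated non-uniform capacities. All these algorithms are exponential in $k$, which may be as large as $\Omega(n)$. We remove the exponential dependence.

**Theorem 1 (Main Theorem).** *There are an absolute constant $\alpha$ and a randomized algorithm with running time $2^{(\log n)^{O(1)}}$ that, with probability at least $1-2^{-n}$, computes an $\alpha$-approximation for Uniform CapSoR and for Uniform CapSoD. It violates neither the capacity nor the bound on the number of clusters.*

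| Approx. factor | Run time | Reference |
|---|---|---|
| $28$ | $2^{O(k^2)}n^{O(1)}$ | [IV20] |
| $4+\epsilon$ | $2^{O(k\log(k/\epsilon))}n^{O(1)}$ | [BLS23] |
| $3+\epsilon$ | $2^{O(k\log(k/\epsilon))}n^{O(1)}$ | [JKY24]; extended in [FG24, DL26] |
| $1+1/e-\epsilon$ | NP-hard | [FG24] |
| $O(1)$ | $2^{\mathrm{polylog}\,n}$ | **Theorem 1** |

*Table 1: Uniform CapSoR in general metrics.*

Suppose NP has no randomized quasi-polynomial time algorithms. Then the hardness result of [FG24] excludes an approximation scheme in that time, and Theorem 1 excludes NP-hardness of any super-constant factor.

Theorem 1 falls short of polynomial time, so the question of [BLS23] remains open as asked. It does not cover non-uniform capacities. The constant $\alpha$ is very large.

## 2 Overview of Techniques

The algorithm is recursive, and the diameter shrinks at each level.

**Sparse instances.** If the optimum is at most polylogarithmic times the diameter, a random partition splits few clusters. We guess them, as in [GKK+10]. Dense spots are cut out and treated separately, in the spirit of [BGK16].

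**Dense instances.** Here we buy a tree of balls, called a *core*. Points sent to a core can be packed into full clusters along a tour. So a cluster can be broken without wasting capacity, at a cost proportional to its distance from the core. This plays the role of Arora's patching lemma [Aro98]. Two difficulties remain.

First, a general metric has no random partition with constant padding. We therefore cut it into blocks according to a fractional *prediction* of the optimum. Where much predicted mass crosses the blocks, we can afford a core. Elsewhere each group of crossing clusters is predicted to be unlikely. A greedy packing of local modifications then gains more than all these groups together, although it is only a constant-factor approximation. If the outcome is bad, an explicit linear function distinguishes the prediction from the optimum, and we update the prediction. This is a form of round-or-cut (see [ASS17]).

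Second, each of the $O(\log n)$ levels could lose a constant factor. We give each cluster a *density scale* $t$, the smallest scale at which it has many neighbors. Cutting it at scale $r\gg t$ costs only about $t$, because its points can be repacked nearby. Its total charge over all levels is then a geometric series. A potential function records this, and every other loss is kept to a factor $1+O(\log^{-2}n)$ per level.

## 3 Further Related Work

Filtser and Gadekar [FG24] obtain a $(3+2\sqrt2+\epsilon)$-approximation in FPT time for non-uniform capacities, and also treat symmetric norms and diameters. Dai and Li [DL26] improve this factor to $5+\epsilon$ for the sum of radii. They also prove hardness $3-\epsilon$ when facilities and clients are separate sets. For parameterized approximation without capacities see [GGY26, Gad26]. Uniform capacitated $k$-center has long had a polynomial-time constant approximation [KS00].

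Besides the ideas credited above, we use region growing [LR99], random ball carving [Bar96, CKR04], tour partitioning [HR85], local ratio [BBF+01], the greedy choice of heaviest balls [CKMN01], and contention resolution [CVZ14].

## 4 Preliminaries

### 4.1 Conventions

A *clustering* is a family of disjoint clusters of size at most $U$. Its *cost* is the sum of the diameters. Its *waste* is $\sum_b(U-|b|)$, summed over its clusters $b$. Centering each cluster at one of its own points loses a factor of at most $2$, so it suffices to treat diameters. We assume that $n$ is large and $U\le n$.

Guess the largest diameter $D$ in an optimal solution; the case $D=0$ is trivial. For $p\ne p'$, replace $d(p,p')$ by $1+\frac nD\min\{d(p,p'),n^2D\}$. The new optimum is at most $2\frac nD\mathrm{OPT}\le 2n^2$, so a constant approximation uses no truncated distance. Hence we may assume that all distances lie in $[1,n^3+1]$.

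Let $\Lambda=2^{10}$. A *scale* is an integer power of $\Lambda$, and $\langle y\rangle$ is the largest scale not exceeding $y$. Let $L=\Theta(\log n)$ bound the number of scales in $[1,n^5]$. The closed ball of radius $r$ around $v$ is $B(v,r)$.

We choose large constants $A_0,\,1/\epsilon,\,\sigma,\,A$, in this order. The notation $O(\cdot)$ and $\Omega(\cdot)$ hides none of them, whereas $O_A(\cdot)$ may. We put $\delta=L^{-2}$ and $K=L^{10}$. Each of $K_1,\dots,K_6$ is a sufficiently large constant power of its predecessor, starting from $K$.

### 4.2 Standard tools

We use the following results, as well as Freedman's martingale inequality [Fre75].

* For each $r$, one can sample a partition into sets of diameter at most $r$ that splits any given set $S$ with probability $O(\log n)\operatorname{diam}(S)/r$ [Bar96, CKR04].
* The shortest tree spanning a prescribed number of vertices ($k$-MST) has a polynomial-time $2$-approximation [Gar05].
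* Consider a convex domain of polynomial diameter and an adaptively chosen sequence of linear functions with polynomially bounded gradients. Online gradient descent has average regret at most $1$ after polynomially many rounds [Zin03].

A *core* is a set of balls, called *hubs*, with a tree spanning their centers. Its *weight* is the length of the tree plus the sum of the radii. The *price* of a hub is twice its radius.

**Lemma 2.** *Suppose some points are assigned to hubs containing them. They can be split into clusters of size exactly $U$ and fewer than $U$ remaining points. The clusters cost at most $4\cdot\mathrm{weight}$, plus $\mathrm{price}/U$ per assigned point.*

*Proof.* List the points hub by hub in depth-first order, and cut the list into runs of $U$. A run within one hub costs at most its price. Any other run costs at most its stretch of the tour plus the prices of its hubs. Each hub occurs in at most two runs of this kind. ∎

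Next, consider ordered objects with gains and a symmetric, reflexive conflict relation. The procedure **Greedy** scans them forward and sets $y_i=\max\{0,\mathrm{gain}(i)-\sum y_{i'}\}$, summing over earlier conflicting objects $i'$. It then scans backward and selects $i$ if $y_i>0$ and no selected object conflicts with $i$. The following is immediate.

**Lemma 3.** *For every $i$, $\mathrm{gain}(i)\le\sum y_{i'}$, where the sum is over conflicting $i'\le i$. Equality holds if $i$ is selected. Every $i'$ with $y_{i'}>0$ conflicts with a selected $i\ge i'$. In particular, the selected gain is at least $\sum_i y_i$.*

### 4.3 The recursive problem

An *instance* $(Z,d,j,q)$ asks for a clustering of $Z$ with at most $j$ clusters that leaves at most $q$ points uncovered. Its scale $\Delta$ is the least scale that is at least $\operatorname{diam}Z$. One-point instances are solved exactly.

For the analysis, each cluster of a solution carries a *label*, which is a scale or $\infty$. The labels are *$\kappa$-valid* if, for every point $v$ and scale $r$, the clusters inside $B(v,r)$ with label greater than $r$ cost at most $\kappa r$. Label $1$ never affects validity. Define
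$$a_\Delta(t)=A+A\sum_{\text{scales } r:\ t\le r\le\Delta}\min\{1,\sigma t/r\}.$$
This is nonincreasing in $t$, and lies between $A$ and $O(A\log\sigma)$. The *potential* of a labeled solution $\mathcal C$ is
$$\Psi(\mathcal C)=\sum_{b\in\mathcal C}a_\Delta(\mathrm{label}(b))\operatorname{diam}(b)+A_0\Delta\cdot\frac{\#\text{uncovered points}}U .$$

We construct two mutually recursive algorithms, **Solve** and **Dense**. Below, $1\le\gamma\le2$ and $\kappa\le3LK_3$, and the bounds hold with high probability.

**Proposition 4.** *Suppose that on instances of scale $\Delta'\le\Delta$, Dense pays at most $\gamma\Psi(\mathcal C')+K_4\Delta'$ for every $(\kappa+K_3)$-valid solution $\mathcal C'$. Then at scale $\Delta$, Solve pays at most $(1+O_A(\delta))\gamma\Psi(\mathcal C)$ for every $\kappa$-valid solution $\mathcal C$.*

**Proposition 5.** *Suppose that on instances of scale less than $\Delta$, Solve pays at most $\gamma\Psi(\mathcal C')$ for every $(\kappa+K_3)$-valid solution $\mathcal C'$. Then at scale $\Delta$, Dense pays at most $(1+O_A(\delta))\gamma\Psi(\mathcal C)+K_4\Delta$ for every $\kappa$-valid solution $\mathcal C$.*

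### 4.4 Items

An *item* $e$ consists of a center $p_e$, a scale $\ell_e\ge1$ called its *length*, and a scale $t_e>\ell_e$, possibly $\infty$. Finite values are at most $n^5$, so there are polynomially many items. We identify $e$ with the ball $B(p_e,\ell_e)$, and put
$$w_r(e)=\min\{1,\sigma t_e/r\},\qquad w_0(e)=1 .$$
For a vector $x\ge0$ indexed by items, let $\|x\|=\sum_e x_e\ell_e$. Let $c_x(v,r)$ be the part of this sum with $\ell_e\le r$ and $p_e\in B(v,r)$.

We now describe a solution $\mathcal C$ by items. The construction uses a metric $\bar d$ with $d\le\bar d\le2d$. Outside Section 7, $\bar d=d$.

* A cluster $b$ with at least two points gives a *cluster item*, also called $b$. Its center is a point of $b$, and its length is the least scale that is at least $\operatorname{diam}_{\bar d}(b)$.
* Call $v$ *dense at scale $r$* if the cluster items of length at most $r$, centered within $\bar d$-distance $r$ of $v$, have total length more than $Kr$. For each $r$, take a maximal set of such points with pairwise $\bar d$-distances greater than $2r$. Each is the center of a *dense item* of length $\Lambda r$.
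* For an item $e$ of either kind, let $r\ge\ell_e$ be the least scale at which $p_e$ is dense, and set $t_e=\Lambda r$. Some dense item of length $t_e$ contains $e$; fix one as its *parent*. If there is no such $r$, set $t_e=\infty$.

**Lemma 6.**

(a) *The dense items have total length $O(L/K)\operatorname{cost}(\mathcal C)$.*

(b) *The items with $\ell_e\le r$, $p_e\in B(v,r)$ and $t_e>\Lambda^2r$ have total length $O(Kr)$.*

(c) *Raising each label to at least $t_b/\Lambda^3$ increases $\kappa$ by $O(K)$. Suppose the old label of $b$ is at most $\Delta$, and $b$ is moved with its new label to an instance of scale $s<\Delta$. Then its potential drops by $\Omega(A)\,w_s(b)\ell_b$.*

*Proof.* Dense items of one length have disjoint certifying balls, which gives (a).

If an item as in (b) exists, its center is not dense at scale $\Lambda r$. This bounds the length of all cluster items in question, and of those certifying the dense items in question.

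Validity in (c) follows from (b) at scale $\Lambda r$. Let $t'$ be the minimum of $\Delta$ and the new label. The coefficient of $b$ drops by at least $a_\Delta(t')-a_s(t')$. This difference contains the term with $r=\max\{t',\Lambda s\}$, which is at least $Aw_s(b)/\Lambda^4$. ∎

## 5 Two Geometric Procedures

### 5.1 Carving

The procedure **Carve** receives a threshold $\tau$, a $(1/\Lambda)$-Lipschitz *cap* $f$, and a partition of $Z$ into *units*. Each unit $Q$ has a scale $s(Q)$, possibly $0$, with $\operatorname{diam}Q\le40s(Q)$. It also receives items with *weights* $\omega_r(e)$ and *sizes* $z_r(e)$ that satisfy:

* $\omega_r/\Lambda\le\omega_{\Lambda r}\le\omega_r$;
* $z_r$ is nondecreasing in $r$, and is zero for $r<\ell_e$;
* if $\ell_e\le r$ and $e$ meets at least two units of scale at most $r$, the union of those units has diameter at most $82z_r(e)$.

"Carving on points" means that the units are singletons of scale $0$, and $z_r(e)=\ell_e$ for $r\ge\ell_e$.

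There is one round for each scale $r$, in decreasing order. A unit is *active* if its scale is at most $r$ and it has not been removed. An item is *alive* if it meets an active unit, and its *mass* is $\omega_r(e)z_r(e)$. Let $m_r(v,a)$ be the mass of the items centered in $B(v,a)$ that are alive at the start of round $r$. Define $m_r^+(v,a)$ likewise at the end of the round.

A pair $(v,r)$ is *allowed* if $r\le f(v)$. In *free mode*, every allowed pair is *eligible*. In *rooted mode*, an allowed pair is eligible if $(v,\Lambda r)$ is heavy or not allowed. Round $r$ is as follows.

1. Consider the eligible $v$ with $m_r(v,r)\ge\tau r$ and $m_r(v,\Lambda r)\le\Lambda^4m_r(v,r)$. Choose among them a maximal set of *centers* with pairwise distances greater than $2r$.
2. For each center $v$ in turn, choose a good radius $y\in[10r,20r]$. Remove the active units meeting $B(v,y)$. They form a *cell* of scale $r$.
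3. Declare an eligible pair $(v,r)$ *heavy* if $m_r^+(v,r)\ge\tau r$.

To define good radii, take an item of length at most $r$, and the units meeting it that are active at the start of the round. The ball *cuts* the item if it meets some of these units but not all. A radius is *good* if the total weight cut is at most $20m_r(v,\Lambda r)/r$. An item is cut for a set of radii of measure at most $82z_r$, so at least half of the radii are good.

The *inner items* of a cell are those counted in $m_r(v,r)$. They die in round $r$, so different cells have different inner items. Also,
$$r\cdot(\text{weight cut by a cell})=O(\text{its inner mass}).\tag{1}$$

A *region of scale $r$* is a set of diameter at most $120r$ of the following form: the union of the units of scale at most $r$ that meet one ball and avoid at most $\Lambda^4L$ other balls. There are $n^{O(L)}$ regions.

**Lemma 7.**

(a) *Always $m^+_{\Lambda r}(v,\Lambda r)\ge m_r(v,\Lambda r)/\Lambda$. If $(v,r)$ is heavy, then $m^+_{\Lambda r}(v,\Lambda r)\ge\Lambda^3m^+_r(v,r)$, and $(v,\Lambda r)$ is heavy if it is allowed.*

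(b) *A ball of radius $\Lambda r/4$ contains at most $\Lambda^4$ centers of round $r$. Hence every cell is a region.*

(c) *Let $n_{r,h}$ be the largest number of points $v$, pairwise more than $9r$ apart, with $(v,r)$ allowed and $(v,r/\Lambda^h)$ heavy. Let $\mathrm{peak}(e)$ be the largest contribution of $e$ to $m^+_s(u,s)$ over heavy pairs $(u,s)$. Then*
$$\sum_r r\,n_{r,h}=O(2^{-h}/\tau)\sum_e\mathrm{peak}(e).$$

*Proof.* (a) The first statement follows from the assumptions on $\omega$ and $z$. A heavy $v$ is not within $2r$ of a center, since otherwise $m_r^+(v,r)=0$. So $m_r(v,\Lambda r)>\Lambda^4m_r(v,r)$, which gives the second statement.

(b) These centers have disjoint inner items, and each has at least a $\Lambda^{-4}$ fraction of their total inner mass.

(c) Fix a counted point $v$ at scale $r$. Put $a_i=r/\Lambda^{\lceil i/2\rceil}$ and $D_i=2(a_0+\dots+a_{i-1})\le3r$. Take the largest $i\ge h$ for which some $u\in B(v,D_i)$ has $(u,r/\Lambda^i)$ heavy. The pair $(u,a_i)$ is allowed. By (a), it is heavy and $m^+_{a_i}(u,a_i)=\Omega(4^i\tau r)$. Charge $r$ to the items in this sum, so that item $e$ pays $O(4^{-i}/\tau)\,\mathrm{peak}(e)$. Their centers lie within $4r$ of $v$, so an item is charged at most once per scale.

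Suppose $e$ is also charged at scale $r'=r/\Lambda^{i'}$. Then some heavy pair of scale at most $r'$ has its point within $r'$ of $p_e$. If $i'>i$, that point is within $D_i+a_i+r'\le D_{i+1}$ of $v$, contradicting the choice of $i$. So $i\ge i'$. Taking $r'$ to be the lowest scale at which $e$ is charged, its rates sum to $O(1/\tau)\sum_{i'\ge0}4^{-\max\{h,i'\}}=O(2^{-h}/\tau)$. ∎

### 5.2 Anchors

In this subsection $\operatorname{diam}Z\le2\Delta$. An *anchor system* $H$ is a nonempty set of pairs $(v,r)$, with scales $r\le\Delta$. Each pair with $r<\Delta$ must have a *successor* $(u,r')\in H$, with $r<r'\le\Lambda^6r$ and $d(u,v)\le r'$. The *frontier* of $H$ is the $1$-Lipschitz function
$$R_H(v)=\min_{(u,r)\in H}\big(r+d(u,v)\big).$$

For each $r$, take a maximal $9r$-separated set $N_r$ of the points of the scale-$r$ anchors, and give each a hub of radius $2\Lambda r$. Linking along successors gives the *core of $H$*, of weight $O(\sum_r r|N_r|)$. Following successors also shows that any set $Q\ni v$ lies in $B(u,\Lambda r)$ for an anchor with $r=O(R_H(v)+\operatorname{diam}Q)$. Thus $Q$ lies in a hub whose price is of this order.

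The procedure **Refine**$(H,x,K',a)$ has a constant parameter $a\ge1$. While some $v$ has $c_x(v,r)>K'r$ for $r=\langle R_H(v)/\Lambda^a\rangle$, it inserts $(v,r')$ for all scales $r\le r'\le\Delta$. We call $(v,r)$ an *addition*.

**Lemma 8.** *Additions of equal scale have disjoint balls, so the scales of all additions sum to at most $L\|x\|/K'$. If $v$ is an added point and $4s$ is at most the original frontier at $v$, then the additions centered in $B(v,s)$ have total scale $\Omega(s)$.*

*Proof.* When $(v,r)$ is added, $R_H(v)\ge\Lambda r$. This gives the first statement. Link each addition to the anchor that attained $R_H(v)$ at that time. The link has length $O(r)$. Follow links from $v$. Either they leave $B(v,s)$, or some addition inside this ball links to an original anchor and so has scale $\Omega(s)$. ∎

## 6 Sparse Instances

### 6.1 The algorithm

Solve returns the better of the output of Dense and that of the following recursion, **Split**.

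A *portal* is a ball with a quota of points that it may accept. A call to Split has a set $Y$, a number of clusters, and a list of portals. Initially $Y=Z$, and there is one portal, of infinite radius and quota $q$, for the uncovered points. If $Y$ is one point, it either forms a cluster or goes to a portal containing it. Otherwise let $r$ be the least scale that is at least $\operatorname{diam}Y$.

1. Sample a partition of $Y$ into sets of diameter at most $r/\Lambda$.
2. Try every list of at most $K_6$ disjoint regions of $Z$ inside $Y$, with singleton units. Remove these regions from the sets of the partition.
3. Try every list of at most $K_6$ new portals of quota $U$. Each counts as a cluster and costs twice its radius.
4. For all cluster counts and quotas, apply Split to the remaining sets and Dense to the regions. In a region, the uncovered points go to portals that contain the region.
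5. Combine the results by dynamic programming over counts and quotas.

Each call is repeated $n^2$ times, and the best result is kept. There are always $O(LK_6)$ portals.

### 6.2 Proof of Proposition 4

If $\operatorname{cost}(\mathcal C)>K_4\Delta/\delta$, Dense suffices. Assume otherwise.

**Cutting out the dense spots.** Run free Carve on points, with the items of $\mathcal C$, threshold $\tau=K_5$ and cap $\Delta/\Lambda^2$. Cluster items have weight $w_r+\delta$, and dense items have weight $1$.

The total mass is always below $\tau\Delta/\Lambda^2$. By Lemma 7(a), no pair is heavy, and $m_r(v,\Lambda r)=O(\tau r)$ for all $v$ and $r$. In particular, each cell cuts $O(\tau/\delta)$ items. Let $I$ be the total inner mass. The scales of the cells sum to at most $I/\tau$.

Call a cluster *cut* if its item meets a cell of scale at least $\ell_b$ without lying inside it. Let $r(b)$ be the scale of the first such cell.

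For each dense item $e$, take its cut child clusters with $\sigma t_b<r(b)$. List their points cell by cell, with the points in no cell last, and replace these clusters by the consecutive runs of at most $U$ points. This does not increase the number of clusters. Each run has diameter at most $2t_b=2r(b)w_{r(b)}(b)/\sigma$. By (1), the runs cost $O(I/\sigma)$ in total.

Give each cell the runs inside it, with label $1$. Also give it its singleton clusters and the original clusters whose items lie inside it, relabeled as in Lemma 6(c). Call all other clusters *loose*.

**Cost.** Represent each loose cluster that is not a singleton by a portal centered at one of its points. Its radius is its diameter plus the largest diameter of a cell it meets. Let $s$ be the largest scale of such a cell. Including the potential of its points, which are uncovered within cells, the cluster costs $O(A_0)(\operatorname{diam}+s)$. We bound $s$ in three cases.

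* For an original cluster that is not cut, $s<\ell_b$.
* A cut cluster that was not replaced has $w_{r(b)}(b)=1$. By (1), these values of $s$ sum to $O(I)$.
* Consider the runs of a dense item $e$. A cell meets at most two loose runs of $e$. Every cell of scale at least $\ell_e$ that meets $e$ cuts it, except possibly the last, which is no larger than the first. So these values of $s$ also sum to $O(I)$.

The additive terms of Dense sum to at most $I$.

Now consider an inner cluster of a cell of scale $r$, with label at most $\Delta$. Either its item lies inside a cell of scale $r$, or it is cut. In both cases its contribution falls by $\Omega(A)w_r(b)\ell_b$. The inner clusters with larger labels have mass $O(\kappa r)\le\tau r/2$. The dense items and the terms $\delta$ contribute $O(\delta)\operatorname{cost}(\mathcal C)$ to $I$. The total is therefore at most
$$\gamma\Big(\Psi(\mathcal C)-\Omega(A)I+O\Big(\frac{A\log\sigma}\sigma+A_0\Big)I+O_A(\delta)\operatorname{cost}(\mathcal C)\Big)\le(1+O_A(\delta))\gamma\Psi(\mathcal C).$$

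**Split finds this solution.** At each call, remove the cells that the random partition splits, or that are single points. Make portals for the loose clusters that are now split or meet a removed cell. It remains to bound these numbers.

A cell meets $\operatorname{poly}(\tau)$ loose clusters. Indeed, it meets $O(\tau)$ items of each larger length that are alive in the round of that length. Moreover, the cut clusters meeting it are cut by one of $O(L)$ nearby cells of at least its scale.

For a call of scale $r$, the cells and loose clusters inside $Y$ have total diameter $\operatorname{poly}(\tau)\,r$, for the following reasons.

* The uncut loose clusters are alive in round $r$, and so are the inner items of nearby cells of scale at most $r$. These items have total length $O(\tau r/\delta)$.
* Only $O(L)$ larger cells are nearby.
* Each cell is responsible for $O(\tau/\delta)$ cut clusters and runs, each of diameter at most twice its scale.

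So with probability at least $1/2$, at most $K_6$ cells and portals are needed. ∎

## 7 Dense Instances

This section proves Proposition 5. Fix $\mathcal C$ and put $W=jU-|Z|+q$. The waste of $\mathcal C$ is at most $W$.

It suffices to find a clustering of waste at most $W$ whose uncovered points are assigned to a core. Lemma 2 then adds full clusters. If there are now at least $j$ clusters, any $j$ of them cover at least $jU-W=|Z|-q$ points. Otherwise one more cluster covers the rest, at cost $O(\Delta)$.

We guess a power of two $\Phi$ within a factor $2$ of $\operatorname{cost}(\mathcal C)+\Delta+\Delta\cdot\#\text{uncovered}/U$.

### 7.1 Preparing the instance

We first perturb the metric so that no sphere cuts too many items. Call the given metric $d_0$. Sample partitions at the scales $1/\Lambda,\dots,\Delta/\Lambda$, and intersect each with those above it. This gives a tree of sets with root $Z$.

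Let $\eta=\delta^2/L^3$. Give the edge above each set of scale $s$ an independent length, uniform in $[\eta s,2\eta s]$; a fine grid suffices. Let $d$ be $d_0$ plus the tree metric. Define $\bar d$ in the same way using the lengths $2\eta s$. From now on we work in $d$.

Let $x^*$ count the items of $\mathcal C$, built with $\bar d$. These items do not depend on the random lengths, and $\|x^*\|=O(\Phi)$ under (a) below.

**Lemma 9.** *With probability at least $1/3$, both of the following hold.*

(a) *The cost of $\mathcal C$ in $\bar d$ is at most $1+\delta^2$ times its cost in $d_0$.*

(b) *For all points $u,v$, scales $r$ and reals $y$, the items of $\mathcal C$ with $\ell_e\le r$, $p_e\in B(v,r)$ and $|d(u,p_e)-y|\le\ell_e$ satisfy*
$$\sum r\,w_r(e)\le K_1\big(r+c_{x^*}(v,\Lambda r)\big).$$

*Proof.* The expected relative increase in (a) is $O(\eta L\log n)=o(\delta^2)$.

For (b), it suffices to treat integers $y$ with tolerance $2\ell_e$. Consider the items of length at most $r$ centered within $\bar d$-distance $2r$ of $v$. Their total length is some $m\le c_{x^*}(v,\Lambda r)$. We bound the $h$-th moment of the sum, expanded over sequences $e_1,\dots,e_h$.

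Take the highest set of the tree that contains $p_{e_i}$ but none of $u,p_{e_1},\dots,p_{e_{i-1}}$. Let $s$ be the maximum of its scale and $\ell_{e_i}$; if there is no such set, let $s=\ell_{e_i}$. The edge above this set affects $d(u,p_{e_i})$ but none of the earlier distances. So, given the earlier events, $e_i$ qualifies with probability $O(\ell_{e_i}/(\eta s))$. Also, $p_{e_i}$ is within $\Lambda^2s$ of one of the $i$ earlier points.

Fix $s$ and that earlier point. By Lemma 6(b), the choices of $e_i$ with $t_{e_i}>\Lambda^4s$ contribute $O(Kr/\eta)$. The other choices have $rw_r=O(\sigma s)$ and contribute $O(\sigma m/\eta)$. The moment is thus at most $\big(O(hLK/\eta)(r+m)\big)^h$. Take $h=\Theta(\log n)$ and apply Markov's inequality and a union bound. ∎

Assume this event. Give label $1$ to the clusters whose diameter grew by more than a factor $1+\delta$; they now cost $O(\delta\Phi)$. Lower all labels above $\Delta$ to $\Delta$; those clusters cost $O(\kappa\Delta)$. The labels are now $(1+\delta)\kappa$-valid. Let $\Psi$ be the resulting potential in $d$, still with parameter $\Delta$. It exceeds the original potential by $O_A(\delta\Phi+\kappa\Delta)$.

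Next we guess where $\mathcal C$ is very expensive. Put
$$M_0=\Lambda\Delta+\Phi/K_3^2,\qquad M=K_3M_0 .$$
Let $\pi(p)=\ell_b/U$ for a point of a non-singleton cluster $b$, let $\pi(p)=\Delta/U$ for an uncovered point, and let $\pi(p)=0$ otherwise. For each scale $r\le\Delta$, guess a maximal $2r$-separated set of points $v$ with $c_{x^*}(v,r)+\pi(B(v,r))>M_0$. There are $O(LK_3^2)$ points in all.

Make each such point an anchor at all scales from $r$ to $\Delta$, and add one arbitrary anchor of scale $\Delta$. The resulting system $H_0$ satisfies
$$c_{x^*}(v,r)+\pi(B(v,r))\le M_0\quad\text{for all scales } r<R_{H_0}(v)/3.\tag{2}$$
No further guesses are made.

### 7.2 Blocks from a prediction

A *prediction* is a vector $x\ge0$ on items with $\|x\|=O(\Phi)$. The constant is chosen so that $x^*$ is a prediction. Fix a prediction $x$.

**Fat blocks.** Let $H_1=\text{Refine}(H_0,x,K,1)$, with frontier $R_1$. Run rooted Carve on points, with weights $x_ew_r(e)$, threshold $\epsilon$, cap $R_1/\Lambda^5$ and any good radii. Its cells are the *fat blocks*.

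Let $H$ consist of $H_1$ and the heavy pairs. This is an anchor system. Write $R=R_H$, and call its core the *main core*. An item is *open* if it contains a point outside the fat blocks.

Let $\mathrm{stop}(e)$ be the least scale $r\ge\ell_e$ such that $e$ is alive in round $r$ and $p_e$ is within $r$ of a point eligible in that round. Define two linear functions:
$$\mu(x')=\sum_e x'_e\,\ell_e\,w_{\mathrm{stop}(e)}(e),\qquad F(x')=\sum_e x'_e\sum_{\text{fat blocks cutting }e}r\,w_r(e).$$
In $\mu$, items without a stop are omitted. In $F$, $r$ is the scale of the block.

**Lemma 10.**

(a) *$R_1/K\le R\le R_1$. A point $v$ eligible in round $r$ has $R(v)\le\Lambda^6r$. A fat block containing $p$ has scale at least $R(p)/(2\Lambda^6)$.*

(b) *The open items of length at most $R(v)/\Lambda^6$, centered in $B(v,R(v)/\Lambda^6)$, satisfy $\sum x_e\ell_ew_{R(p_e)}(e)=O(\epsilon R(v))$.*

(c) *$F(x)=O(\mu(x))$, and the main core has weight $O(\mu(x)/\epsilon+\delta\Phi+L^2K_3^2\Delta)$.*

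*Proof.* The last two statements of (a) follow from the definition of eligibility.

Let $r^\circ$ be the largest allowed scale at which $v$ is not heavy. The pair $(v,r^\circ)$ is eligible, so $R(v)\le\Lambda^6r^\circ$. We claim that also $R(v)\ge r^\circ/\Lambda$. Otherwise $R(v)$ is attained by a heavy pair $(u,r)$ with $r\le r^\circ/\Lambda^2$. By Lemma 7(a), $m^+_{r^\circ/\Lambda}(u,r^\circ/\Lambda)\ge\Lambda\epsilon r^\circ$, which makes $(v,r^\circ)$ heavy.

Since $m^+_{r^\circ}(v,r^\circ)<\epsilon r^\circ$, this proves (b). At the top allowed scale, the mass around $v$ is at most $KR_1(v)$, because Refine has terminated. Lemma 7(a) then gives $r^\circ=\Omega(\sqrt{\epsilon/K})R_1(v)$, which completes (a).

The bound on $F$ is (1). By Lemma 7(c), the heavy pairs contribute $O(\mu(x)/\epsilon)$ to the core. Now take a $9s$-separated set of scale-$s$ anchors of $H_1$. At most one of its points lies within $4s$ of each point of $H_0$, and Lemma 8 applies to the others. So $H_1$ contributes $O(L^2K_3^2\Delta+L^2\|x\|/K)$. ∎

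**Thin blocks.** We now enclose the places below the frontier where $x$ is still concentrated. Give each open item the fixed weight $x_ew_{R(p_e)}(e)$, and call weight times length its *load*. Put
$$g(v,r)=\epsilon r^4/R(v)^3 .$$

Process the scales $s$ downward. Suppose some $u$ has $s\le R(u)/\Lambda^8$, and the unmarked open items of length at most $s$ centered in $B(u,s)$ have load more than $g(u,s)$. Then make $(u,s)$ a *seed*, mark these items, and repeat. Together with Lemma 10(b), this gives the following for all $r\le R(v)/\Lambda^6$.

* **(S1)** The open items of length at most $r$, centered in $B(v,r)$ and not marked by a seed of scale at least $r$, have load $O(g(v,r))$.
* **(S2)** Hence the seeds $(u,s)$ with $s<r$ and $u\in B(v,r/2)$ satisfy $\sum g(u,s)=O(g(v,r))$.

For each seed $(u,s)$ and each *level* $r=\Lambda^is\le R(u)/\Lambda^7$ with $i\ge1$, sample a ball around $u$ independently with probability $\Lambda^{-5(i-1)}$. The balls with $i=1$ are *mandatory*, and the others are *optional*.

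The radius $y$ is chosen in $[r/4,r/2]$. Consider the open items of length at most $r$ that are not marked by a seed of scale greater than $r$. By (S1), for at least half of the radii, those with $|d(u,p_e)-y|\le\ell_e$ have total weight $O(g(u,r)/r)$. Choose $y$ uniformly among these radii.

Delete an optional ball of level $r$ around $u$ if the following holds for some scale $r'\in[r,R(u)/\Lambda^7]$: the number of other sampled optional balls of level $r$ centered in $B(u,10r')$ exceeds $R(u)/r'$ times its expectation. By Markov's inequality, a sampled ball survives with probability at least $1/2$. Different levels are independent.

In order of decreasing level, each surviving ball takes its points that are not yet in a block. They form a *thin block*, whose scale is the level.

From now on, the **units** are the fat blocks, the thin blocks and the remaining single points. Order them by decreasing scale, breaking ties by order of creation. A unit *splits* $e$ if $e$ meets both it and a later unit.

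The multiset $\mathrm{Sp}(e)$ contains $s(Q)$ for each unit $Q$ of scale at least $\ell_e$ that splits $e$. If a unit of smaller scale splits $e$, it also contains one *short term* equal to $\ell_e$. Put
$$z_r(e)=\sum_{s\in\mathrm{Sp}(e),\,s\le r}s .$$
These sizes satisfy the assumptions of Carve, since the first of several units meeting $e$ splits it. Define
$$\tilde m_{x'}(v,r)=\sum_{p_e\in B(v,r)}x'_e\,w_r(e)z_r(e).$$
Finally, let $\mathrm{cov}(e)$ be the highest level of a surviving ball containing $e$, or $0$ if there is none.

**Lemma 11.**

(a) *For $r\le R(v)/\Lambda^8$, we always have $\tilde m_x(v,r)=O(\epsilon r^2/R(v))$.*

(b) *For every item $e$, the terms of $\mathrm{Sp}(e)$ that come from thin blocks of scale at least $\ell_e$ satisfy*
$$\mathbb E\sum s\,w_s(e)=O(\ell_e)\,\mathbb E\,w_{\mathrm{cov}(e)}(e)\qquad\text{and}\qquad\mathbb E\sum s=O(\ell_e).$$

(c) *With probability $1-n^{-c}$, for any desired constant $c$, every $v$ and every scale $r\le R_1(v)/\Lambda^3$ satisfy*
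$$\sum_{p_e\in B(v,r)}x^*_e\sum_{s\in\mathrm{Sp}(e),\,s\le r}s\,w_s(e)\le K_1^2\big(r+c_{x^*}(v,\Lambda r)\big).$$

*Proof.* (a) By Lemma 10(a), no fat block contributes. A marked item lies in the mandatory ball of its seed, so no unit of smaller scale meets it.

Use the fixed weights first. Short terms come only from unmarked items, and contribute $O(g(v,r))$. A ball of level $r'\le r$ contributes $O(g(v,r'))$, by the choice of its radius, and only if its center is in $B(v,3r)$. By the deletion rule, the number of such optional balls is at most $1+O(R(v)/r)\bar N_{r'}$, where $\bar N_{r'}$ is the expected number of level-$r'$ balls centered in $B(v,13r)$.

By (S2), $\sum_{r'\le r}g(v,r')\bar N_{r'}=O(g(v,r))$, because $\sum_i\Lambda^{4i-5(i-1)}$ converges. This sum includes the mandatory balls. The total is therefore $O(g(v,r)R(v)/r)$. Passing to the weights $w_r$ costs another factor $O(R(v)/r)$.

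(b) Let $\nu_r$ be the expected number of sampled balls of level $r\ge\ell_e$ centered within $2r$ of $p_e$. By (S2), $\nu_r=O(1)$. A block of level $r$ can split $e$ only if $\mathrm{cov}(e)\le r$, and this event depends only on higher levels. So level $r$ contributes
$$O(\ell_e)\,w_r(e)\,\nu_r\Pr[\mathrm{cov}(e)\le r].$$

Suppose $r\le R(p_e)/\Lambda^9$. The seeds counted in $\nu_r$ also have potential balls of level $\Lambda r$, and all of these contain $e$. By the second moment method, one of them survives with probability $\Omega(\nu_r)$. The contribution is then $O(\ell_e)\,w_{\Lambda r}(e)\Pr[\mathrm{cov}(e)=\Lambda r]$.

The $O(1)$ remaining levels contribute $O(\ell_e)w_{R(p_e)}(e)$, and $\mathrm{cov}(e)\le R(p_e)$. Summing over levels gives the first bound. The same argument with $w\equiv1$ gives the second.

(c) The short terms contribute at most $c_{x^*}(v,r)$. Since $sw_s\le rw_r$, Lemma 9(b) bounds the contribution of any one sphere by $K_1(r+c_{x^*}(v,\Lambda r))$.

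There are $O(K^2/\epsilon)$ relevant fat blocks. Indeed, each has inner mass $\Omega(\epsilon R_1(v)/K)$, out of a total of at most $KR_1(v)$.

For thin blocks, count the items cut by every sampled sphere, whether or not it survives. These contributions are independent, and their total expectation is $O(L)c_{x^*}(v,r)$. A Chernoff bound and a union bound finish the proof. ∎

We assume the event in (c). All quantities are polynomially bounded, so its failure adds $o(1)$ to our expectations.

### 7.3 Decomposing the solution

This subsection is used only in the analysis. Let $H^*=\text{Refine}(H,x^*,K^3,3)$, with frontier $R^*$. Note that $H^*$ does not depend on the thin blocks.

Run free Carve on the units, with the items of $\mathcal C$, weights $w_r$, sizes $z_r$, threshold $\Lambda^{-3}$, cap $R^*/\Lambda^{12}$ and uniformly random good radii. From now on, "cell", "heavy" and "allowed" refer to this run.

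The *parts* are the nonempty cells and the units that are never removed. Order them by decreasing scale. Within a scale, the cells come first, in the order of carving. The *reach* $r(Q)$ of a part is the least scale $r\ge s(Q)$ such that $Q\subseteq B(u,\Lambda r)$ for some pair $(u,r)$ that is heavy or belongs to $H^*$.

Call a pair *supported* if it is heavy or not allowed. By Lemma 11(c) and the stopping rule of Refine, the mass around $u$ at its top allowed scale is $O(K_1^2K^3)R^*(u)$. Hence Lemma 7(a) gives
$$r\ge\Lambda\,r_{\min}(e)\quad\text{whenever }(u,r)\text{ is supported and }d(u,p_e)\le\Lambda r,\tag{3}$$
where $r_{\min}(e)=R^*(p_e)/K_2$. All losses will be bounded in terms of
$$X=\sum_e x^*_e\sum_{s\in\mathrm{Sp}(e)}s\;w_{\max\{s,\,r_{\min}(e)\}}(e).$$

**Claim 12.** *Let an item $e$ of $\mathcal C$ meet the parts $Q_1,\dots,Q_h$, in order, where $h\ge2$. Put $r_i=\max\{\ell_e,s(Q_i)\}$. For $i<h$, both $r(Q_i)$ and $r(Q_{i+1})$ are $O(r_i)$. Moreover, $\sum r_iw_{r_i}(e)=O(X)$, where the sum is over all $e$ and all $i<h$ with $i=1$ or $s(Q_i)\ge\ell_e$.*

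*Proof.* Write $r=r_i$. Let $e'$ be the highest ancestor of $e$, possibly $e$ itself, of length at most $r$. Then $e\subseteq e'$ and $w_r(e')=1$.

Suppose $Q_i$ is a cell of scale $r$ with center $v$. It cuts $e$ and $e'$. Its radius is good, so $m_r(v,\Lambda r)\ge r/20$. By Lemma 7(a), $(v,\Lambda r)$ is supported.

Otherwise the units of $Q_i$ and $Q_{i+1}$ are still active at the end of round $r$, and $r$ belongs to both $\mathrm{Sp}(e)$ and $\mathrm{Sp}(e')$. Thus $z_r(e')\ge r$, and $(p_{e'},r)$ is supported.

A pair of scale $O(r)$ that is not allowed has $R^*=O(r)$ at its point. So in all cases the reaches are $O(r)$.

The terms of the first kind sum to $O(X)$ by (1) and (3). For a fixed $e$, the number of terms of the second kind with value $r$ is at most twice the multiplicity of $r$ in $\mathrm{Sp}(e)$. By (3), they also sum to $O(X)$. ∎

**Solutions for the parts.** A cluster is *broken* if its item meets two parts. The solution $\mathcal C_Q$ keeps the unbroken clusters inside $Q$.

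The points of a broken cluster that lie in $Q$ are initially held by its item. Process the items by increasing length. A dense item first packs the points it has received into full clusters, with label $1$, and holds the fewer than $U$ that remain. An item $e$ passes the points it holds to its parent if $\sigma t_e\le r(Q)$. Otherwise it leaves them uncovered. All new clusters are full, so the total waste is at most $W$.

A point held by $e$ causes one of two costs.

* If it is passed on, it causes packing cost at most $2t_e/U=(2/\sigma)\min\{\sigma t_e,r(Q)\}/U$.
* If it is left uncovered, we will assign it to a hub of price $O(r(Q))=O(\min\{\sigma t_e,r(Q)\})$.

A cluster item holds at most $U$ points over all parts. A dense item holds at most $U$ points in each part, and only in parts with $r(Q)\ge\sigma\ell_e$. For such parts, the corresponding $r_i$ in Claim 12 exceeds $\ell_e$. Hence the new clusters cost $O(X/\sigma)$, and the newly uncovered points satisfy $\sum r(Q)/U=O(X)$.

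Relabel the unbroken clusters as in Lemma 6(c). Call a cluster *exposed* if $w_{r_{\min}(b)}(b)\ge\delta$. Exposed clusters inside cells receive label $\infty$. The original clusters in a cell with center $v$ cost at most $K^3R^*(v)$, and the exposed ones have $t_b\ge\delta R^*(v)/(2\sigma K_2)$. With Lemma 6(b), this shows that each $\mathcal C_Q$ is $(\kappa+K_3)$-valid. Every part has diameter at most $\Delta/\Lambda$.

An *option* for a set $Q$ at price $p$ is the output of Solve on $Q$, for some cluster count and number of uncovered points. Its cost is its sum of diameters plus $p/U$ per uncovered point. By the hypothesis of Proposition 5, each part has an option whose waste is at most that of $\mathcal C_Q$ and whose sum of diameters is at most $\gamma\Psi(\mathcal C_Q)$. We call these the *reference options*.

Let $\mathrm{drop}$ be the total decrease in the potential of the original clusters, where broken clusters lose all of theirs. At prices $O(r(Q))$, the reference options cost at most
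$$\gamma\Psi-\mathrm{drop}+\zeta AX,\qquad\text{where }\zeta=O\Big(\frac{\log\sigma}\sigma+\frac{A_0}A\Big).\tag{4}$$
Here an originally uncovered point pays $(O(\Delta)+\gamma A_0\Delta/\Lambda)/U\le\gamma A_0\Delta/U$.

**Claim 13.** *Always $\mu(x^*)=O(\mathrm{drop}/A+\delta\Phi)$. Also, $\mathbb EX\le F(x^*)+O(\mathbb E\,\mathrm{drop}/A+\delta\Phi)$.*

*Proof.* Dense items contribute $O(\delta\Phi)$ to $\mu(x^*)$. An unbroken cluster $b$ with a stop lies either in a fat block of scale at most $\mathrm{stop}(b)$, or in a part of diameter at most $R(p_b)=O(\mathrm{stop}(b))$. Lemma 6(c) gives the first statement.

In $X$, splits by fat blocks of scale at least $\ell_e$ contribute at most $F(x^*)$. Consider the other terms. By Lemmas 6(a) and 11(b), dense items and unexposed clusters contribute $O(\delta\Phi)$ in expectation.

Being exposed does not depend on the thin blocks. An exposed cluster that is broken or lies in a cell loses $\Omega(A)\ell_b$. This covers the short terms. Any other open exposed cluster lies in a part that is a thin block of scale at most $\mathrm{cov}(b)$. So every open exposed cluster loses $\Omega(A)\ell_bw_{\mathrm{cov}(b)}(b)$, and Lemma 11(b) applies. ∎

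**Groups.** Let $(u,r)$ be the pair that defines the reach of $Q$. Call $Q$ *direct* if $(u,r)\in H^*$ and $r>R(u)/\Lambda^{13}$. A direct part lies in a hub of the main core of price $O(r)$. The other parts need new hubs, which we organize into trees.

For each scale $r$, take a maximal $9r$-separated set of points that are heavy at scale $r$. Build a forest upward from it as follows. A point at scale $s$ is a *top* if $\Lambda s$ is not allowed at that point. The other points link to a maximal $9\Lambda s$-separated subset of themselves, which forms the next scale. Call this the *heavy forest of class $r$*.

Build a *backbone forest* in the same way from the additions $(u,s)$ of $H^*$ with $s\le R(u)/\Lambda^{13}$. Each addition enters at its own scale. A point $u$ at scale $s$ is a top if $\Lambda s>R(u)/\Lambda^{12}$.

For each class $r$, take its heavy forest and a copy of the backbone forest. Link each heavy top $u$ with $R^*(u)\le R(u)/\Lambda^{14}$ to the added point that attains $R^*(u)$. Each resulting tree is a *group of class $r$*. Its *sites* are its points at scale $r$.

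The root $u$ of a group has a scale $s=\Theta(R(u))$ with $s\le R(u)/\Lambda^{12}$. The *ball* of the group is $B(u,\Lambda^2s)$. Its *weight* $\mathrm{wt}(G)$ is its length, plus $R(u)$, plus $r$ per site.

Every non-direct part of reach $r$ lies within $(\Lambda+10)r$ of a site of class $r$. Assign it to that group, at price $4\Lambda r$. The groups of class $r$ depend only on the radii chosen in rounds of scale at least $r$. Lemma 7(c), summed over $h$, together with (3) and Lemma 8, gives
$$\sum_G\mathrm{wt}(G)=O(X+\delta\Phi).\tag{5}$$

We *locate* each unit at a fixed point of it, and each direct cell at its center. A group and its parts are located at its root. Put $N(v)=B(v,R(v)/\Lambda^8)$.

**Claim 14.** *For every $v$, the cost of the reference options located in $N(v)$, plus $L$ times the weight of the groups located there, is at most $M/4$.*

*Proof.* Let $r=\langle R_1(v)/\Lambda^3\rangle$. The parts and trees in question lie in $B(v,r/10)$, and all nearby units and cells have scale less than $r$. By (2), $c_{x^*}(v,\Lambda r)+\pi(B(v,\Lambda r))\le M_0$.

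The unbroken clusters therefore contribute $O_A(M_0)$. So do the points that were uncovered or lay in clusters of length at least $r$, since all reaches here are $O(r)$. Dense items of length at least $r$ hold no points of these parts.

For shorter items, the charges in Claim 12 go to terms of the sum in Lemma 11(c), which is $O(K_1^2M_0)$. The same sum bounds the length of each scale of each heavy forest. Lemma 8 bounds the backbone. The total is $\operatorname{poly}(K_1)M_0\le M/4$. ∎

### 7.4 Defaults and modifications

We return to the algorithm. Fix multipliers $\theta\ge0$ and $\lambda_v\ge0$ for $v\in Z$, all polynomially bounded. Put $\beta(u)=1+\sum_{v:\,u\in N(v)}\lambda_v$. The *value* of an object located at $u$ is $\beta(u)\cdot\mathrm{cost}+\theta\cdot\mathrm{waste}$.

We use only options of cost at most $M$. The *main price* of a set is the least price of a hub of the main core containing it. The *default* of a unit is its option of least value at the main price. Such an option exists, since singleton clusters cost nothing.

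A *piece* is a unit or a region. A ball $B(u,\rho)$ is *small* if $\rho$ is a scale with $1\le\rho\le R(u)/\Lambda^{10}$. A *modification* in this ball is located at $u$. It consists of disjoint pieces inside the ball, each with an option, and is of one of two kinds.

* A single region, at its main price.
* Pieces served by the hubs of a private core, whose tree is linked to the main core. Four times the weight of the private core is added to the cost.

Its cost must be at most $3M$. Its *gain* is the value of the defaults it replaces, minus its own value.

For each small ball, we try all modifications of the first kind. For the second kind, we try every scale $r$, and every surcharge $\beta'$ that is a power of two in a polynomial range, and proceed as follows.

1. Consider the pieces of scale at most $r$ in the ball. Compute the best gain of each at price $4\Lambda r$, with its cost multiplied by $\beta(u)+\beta'$.
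2. Run Greedy on these pieces. Units come first, followed by regions in order of increasing scale. Pieces conflict if they intersect.
3. Repeatedly choose a ball of radius $2\Lambda r$ that contains the largest gain of unassigned selected pieces, and assign those pieces to it. These balls are the candidate hubs.
4. For each quota of gain, find a short tree on the candidate hubs, with $4\Lambda r$ added to each distance. Use the $k$-MST algorithm, after rounding the gains down to multiples of $1/(2n)$ times the largest one and replacing each hub by that many copies.
5. If the options served by the tree cost more than $2M$, keep a subfamily that costs between $M$ and $2M$.

Let $P(u,\rho)\ge0$ be the best gain found in $B(u,\rho)$.

Define the gain of a part as the value of the defaults of its units minus the value of its reference option, or $0$ if this is negative. A direct unit has gain $0$. A direct cell with center $v$ and scale $r$ has gain at most $P(v,\Lambda r)$.

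**Lemma 15.** *Condition on the radii of the rounds of scale at least $r$ in Section 7.3. Let $G$ be a group of class $r$ with ball $B(u,\rho)$, and let $\bar g$ be the expected total gain of its parts. Then, for any desired constant $c$,*
$$\bar g=O\big(P(u,\rho)+\beta(u)\,\mathrm{wt}(G)\big)+n^{-c}.$$

*Proof.* Assume $\bar g>n^{-c}$, and consider $\beta'\in[\bar g/M,2\bar g/M]$. By Claim 14, the parts of $G$ still have expected gain at least $\bar g/2$ after the surcharge.

Fix a piece $Q'$. We claim that, in expectation, it meets $O(1)$ parts of $G$ that are not earlier in the order of Step 2. A unit meets only one part. Let $Q'$ be a region of scale $s'$. The number of cells of scale at least $s'$ meeting $Q'$ is at most one more than the number whose ball meets some but not all units of $Q'$. By Lemma 7(b), each scale $s\in[s',r]$ has $O(1)$ relevant centers. For $s<r$, each of them separates the units of $Q'$ with probability $O(s'/s)$. This proves the claim.

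By Lemma 3, the selected pieces that lie within $2\Lambda r$ of the sites of $G$ have total gain $\Omega(\bar g)$. Distribute these pieces among the sites, and let $g_v$ be the gain of site $v$.

Consider the candidate hubs that take pieces of $v$, in order, until half of $g_v$ is gone. Each of them has gain at least $g_v/2$, by the greedy choice in Step 3. Let each site independently pick one of these hubs, with probability proportional to the gain that the hub took from it. A hub of gain $g'$ that took $g''$ in this way from all sites together is picked with probability $\Omega(g''/g')$.

So some set of candidate hubs, at most one per site and each within $O(r)$ of its site, has gain $\Omega(\bar g)$. Step 4 therefore finds a private core of weight $O(\mathrm{wt}(G))$ serving gain $\Omega(\bar g)$. By Claim 14, this core adds at most $M$ to the cost.

Every selected piece has nonnegative gain after the surcharge. So if Step 5 applies, the remaining pieces have true gain at least $\beta'M\ge\bar g$. ∎

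Now run Greedy on the small balls, in order of increasing radius, with gains $P$. Two balls conflict if their centers are at distance at most three times the sum of their radii. Call the selected modifications a *packing*, and let $\Pi$ be its gain. Any ball meets at most one ball of the packing whose radius is at least its own.

**Lemma 16.** *We can compute a linear function $\psi$ with $\psi(x)\le\Pi/8$ such that the values $P$ of the balls of all direct cells and groups sum to at most $\psi(x^*)$.*

*Proof.* By Lemma 3, the sum is at most $\sum y_{(v,\rho')}\,n(v,\rho')$. Here $n(v,\rho')$ counts the direct cells and groups whose ball has radius $\rho\ge\rho'$ and conflicts with $B(v,\rho')$. Each such ball is centered within $6\rho$ of $v$, so $\Lambda\rho\le R(v)/\Lambda^8$. Fix $\rho$.

* Direct cells have disjoint inner items, of mass $\Omega(\rho)$ per cell. So their number is $O(\tilde m_{x^*}(v,\Lambda\rho)/\rho)$.
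* Roots that are heavy tops of class $r$ have scale $s=\rho/\Lambda^2$ and are $9s$-separated. By Lemma 7(a), each has mass $\Omega(s^3/r^2)$ around it. Summing over $r$ gives the same bound.
* Backbone roots occur for $O(1)$ values of $\rho$. By Lemma 8, their number over all classes is $O\big(L^2c_{x^*}(v,\langle R(v)/\Lambda\rangle)/(K^3R(v))\big)$.

For a sufficiently large absolute constant $C$, we may therefore take
$$\psi(x')=C\sum_{(v,\rho')}y_{(v,\rho')}\Bigg(\sum_{r\le R(v)/\Lambda^8}\frac{\tilde m_{x'}(v,r)}r+\frac{L^2\,c_{x'}(v,\langle R(v)/\Lambda\rangle)}{K^3R(v)}\Bigg).$$
For $x'=x$, the inner sum is $O(\epsilon)$ by Lemma 11(a). The last term is at most $L^2/K$, since $c_x(v,\langle R(v)/\Lambda\rangle)\le KR_1(v)\le K^2R(v)$. Finally, $\sum y\le\Pi$ by Lemma 3. ∎

A *configuration* consists of disjoint modifications and an option for each remaining unit. For a distribution over configurations, put
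$$\mathcal L=\mathbb E\,\mathrm{cost}+\theta\,(\mathbb E\,\mathrm{waste}-W)+\sum_v\lambda_v\big(\mathbb E[\text{cost located in }N(v)]-M\big).$$

Our *response* to the multipliers uses the defaults, and applies the packing with probability $1/8$. Its expected value is that of the defaults minus $\Pi/8$. The value of the defaults is at most that of the reference options plus the gains of the parts.

We bound these gains by Lemmas 15 and 16. Claim 14 absorbs the terms that involve $\lambda$, and the reference options have waste at most $W$. With (4) and (5), and a larger constant in $\zeta$, we obtain
$$\mathcal L\le\gamma\Psi-\mathrm{drop}+\zeta AX+O(\delta\Phi)+\psi(x^*)-\psi(x).\tag{6}$$
Here $\mathrm{drop}$ is averaged over the radii of Section 7.3.

Run online gradient ascent on the multipliers in $[0,n^7]^{|Z|+1}$, and average the responses. Let $J$ be the maximum of $\mathcal L$ over this box for the averaged distribution. By the regret bound, (6) holds for $J$, with $\psi$ replaced by its average. Moreover, $J\ge\mathbb E\,\mathrm{cost}\ge0$.

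If $J\le n^6$, the expected waste is at most $W+1/2$, and the expected cost in each $N(v)$ is at most $2M$.

### 7.5 Rounding

**Lemma 17.** *If $J\le n^6$, we can sample a configuration that, with probability $\Omega(n^{-2})$, has waste at most $W$ and cost at most $(1+\delta)J+O(M\delta^{-1}\log n)$.*

*Proof.* Suppose $T$ responses were averaged. Treat the modifications of different responses as distinct, so each has probability $1/(8T)$. Order them by decreasing radius. Call two of them *adjacent* if their balls meet. The earlier neighbors of a modification have total probability at most $1/8$.

Mark each modification $i$ independently with probability
$$\xi_i=\frac1{8T}\prod_{\text{earlier neighbors } i'}(1-\xi_{i'})^{-1}.$$
By induction, $\xi_i\le1/(4T)$. Keep $i$ if it is marked and no earlier neighbor is marked. This happens with probability exactly $1/(8T)$.

Each remaining unit independently draws an option from its distribution conditioned on being unmodified. The expected cost and waste are preserved. The waste is a nonnegative integer and $W\le n^2$, so it is at most $W$ with probability $\Omega(n^{-2})$.

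It remains to show that the cost is concentrated. Let $b_i$ be the cost of $i$ plus the conditional mean costs of the options of its units. Each unit is unmodified with probability at least $7/8$, so $\sum_i\xi_ib_i=O(J)$.

Reveal the marks in order. Revealing the mark of $i$ changes the conditional expectation of the cost by at most
$$b'_i=b_i+\sum_{\text{later neighbors } i'}\xi_{i'}b_{i'}.$$
Everything counted here is located in $N(u)$, where $u$ is the center of $i$. So $b'_i=O(M)$. Also $\sum_i\xi_ib'_i=O(J)$.

Then reveal the options of the units, each of which costs at most $M$. The resulting martingale has increments $O(M)$ and total conditional variance $O(MJ)$. By Freedman's inequality, the cost bound fails with probability at most $n^{-4}$. ∎

### 7.6 Proof of Proposition 5

Since $\zeta$ is small, Claim 13 gives an absolute constant $c_0>0$ with
$$\mathbb E[\zeta AX-\mathrm{drop}]\le A\big(\zeta F(x^*)-c_0\mu(x^*)\big)+O_A(\delta\Phi).$$
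Define the linear function
$$\varphi=A(\zeta F-c_0\mu)+\psi,$$
which the algorithm can compute.

By Lemma 10(c), $A(\zeta F(x)-c_0\mu(x))\le-Ac_0\mu(x)/2$. For large $A$, this pays for the term $O(\mu(x)/\epsilon)$ in the weight of the main core. Let $V$ be $J$ plus four times that weight. Taking expectations over the thin blocks in (6) gives
$$\mathbb EV\le\gamma\Psi+O_A(\delta\Phi+L^2K_3^2\Delta)+\mathbb E\big[\varphi(x^*)-\varphi(x)\big].\tag{7}$$

Dense perturbs the metric and tries all guesses of $\Phi$ and $H_0$. For each guess it runs online gradient ascent on the prediction $x$. In each round it builds the blocks, computes $V$, and uses $\varphi$ as the reward function. There are polynomially many coordinates, and all coefficients are polynomially bounded. So after polynomially many rounds, the average of $\varphi(x^*)-\varphi(x)$ is at most $1$.

For the correct guesses, the smallest $V$ therefore has expectation at most $\gamma\Psi+O_A(\delta\Phi+L^2K_3^2\Delta)$. Since $V\ge0$, it is within a factor $1+\delta$ of this bound with probability $\Omega(\delta)$.

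Dense rounds the corresponding distribution by Lemma 17. It joins the private cores to the main core and applies Lemma 2. We have $M\delta^{-1}\log n=O(\delta\Phi+K_3^2\Delta)$ and $\Phi=O(\Psi(\mathcal C)+\Delta)$. So the resulting feasible solution costs at most $(1+O_A(\delta))\gamma\Psi(\mathcal C)+K_4\Delta$ in $d$, and no more in $d_0$.

One attempt succeeds with inverse polynomial probability. Dense makes polynomially many attempts and returns the cheapest feasible result. ∎

## 8 Proof of Theorem 1

Solve calls Dense on instances of no larger scale, and Dense calls Solve on instances of smaller scale. So the recursion has depth at most $2L+2$. Each call does $2^{\mathrm{polylog}\,n}$ work and makes at most that many calls. The total running time is $2^{\mathrm{polylog}\,n}$.

In each call, it suffices to succeed against one valid labeled solution of minimum potential. Repetition makes the failure probability of a call $2^{-\Omega(n^2)}$. Hence all calls succeed with probability at least $1-2^{-n}$.

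Start with $\kappa=0$. It grows by $K_3$ per call, and so stays below $3LK_3$. By Propositions 4 and 5, the accumulated factor is $(1+O_A(\delta))^{2L+2}\le2$ for large $n$.

Run Solve on the whole input with $j=k$ and $q=0$. An optimal solution with all labels equal to $1$ is $0$-valid, and has potential $O(A\log\sigma)\,\mathrm{OPT}$. The output thus covers every point with at most $k$ clusters of size at most $U$, at a cost within a constant factor of the optimum. ∎
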